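\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\SI}{\Sigma_I}
\newcommand{\SO}{\Sigma_O}
\newcommand{\step}[3]{\xrightarrow{\,#1/#2\,:\,#3\,}}

\begin{document}

\title{Constant Lookahead in Regular Infinite Games by Pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holtmann, Kaiser, and Thomas proved that a regular infinite game which can be won by a continuous strategy can also be won with constant lookahead. Their proof and its later simplifications pass through auxiliary games on equivalence classes of words. We give a short proof without such a game. The input is cut into blocks, each block is pumped until the given strategy has answered the preceding one, and the answer is carried back to the original input. The argument uses the pigeonhole principle and continuity at ultimately periodic words. It yields the full theorem, with the exponential bound of Klein and Zimmermann in place of the original doubly exponential one. A variant shows that for parity automata with $n$ states and a fixed number of colors a lookahead of $2^{O(n)}$ suffices, which matches the known lower bound.
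\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Infinite games model the interaction of a reactive system with its environment. Player~I supplies a stream of input letters, Player~O supplies a stream of output letters, and she wins if the two streams together satisfy a given specification. When the specification is $\omega$-regular and the players alternate letter by letter, the winner and a finite-state winning strategy can be computed, as B\"uchi and Landweber showed \cite{BL69}.

The present paper concerns games in which Player~O may look ahead. The most liberal rule lets her wait for any finite amount of input before each output letter. Her strategies are then the continuous operators on infinite words. A much stricter rule, which can be implemented with a fixed buffer, keeps her a constant number of letters behind her opponent. Hosch and Landweber \cite{HL72} proved that it is decidable whether some constant delay lets her win. The main theorem of Holtmann, Kaiser, and Thomas \cite[Theorem~6.4]{HKT12} says that for regular specifications the two rules are equally powerful. If a deterministic parity automaton with $n$ states and $m$ colors admits a continuous solution, then it admits one with delay $2n'-1$, where $n'\le 2^{(mn)^{2n}}$. They also show that the existence of a solution can be decided in doubly exponential time.

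We prove this theorem by turning a continuous solution $\lambda$ directly into one of constant delay. Player~O cuts the real input into blocks of fixed length and shows $\lambda$ a different input, in which a loop inside each block is repeated many times. The repetitions do not affect what the automaton can do on the block. But if they went on forever, $\lambda$ would eventually have to answer everything that came before, so it does so after finitely many of them. Player~O then imitates this answer on the real input, one block late. The whole argument consists of Lemmas~\ref{lem:pump} and~\ref{lem:stretch} and Proposition~\ref{prop:main}.

The proof in \cite{HKT12} goes from continuous operators to delay games by compactness, from there to a block game, and from there to a semigroup game. The simplest proof known to us is that of Klein and Zimmermann \cite{KZ16}; see \cite{WZ20,Zim22} for later presentations. It keeps one auxiliary game and establishes its correctness by two simulations, one in each direction. It also lowers the delay to $2^{mn^2+1}$ and the running time to a single exponential. Our ingredients come from these papers. Working one block behind and exchanging blocks for longer equivalent ones goes back to \cite{HKT12}. The summary of a block that we use, and hence our bound, is that of \cite{KZ16}, written as in \cite{FW21}. Pumping also bounds delays over finite words \cite{CL14}, and ultimately periodic words serve to test the continuity of transducers in \cite{Pri02,DFKL22}.

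Our proof is simpler in two respects. First, the auxiliary game disappears, together with both simulations and their invariants. What is left of their composition is one substitution of blocks, which can be written down and checked at once. Second, the number of repetitions is supplied by continuity at a single ultimately periodic word. So we need neither compactness nor any calculation with delay functions, and the hypothesis of the theorem can be weakened (Remark~\ref{rem:periodic}). For decidability we obtain the doubly exponential time of \cite{HKT12}; we do not reprove the faster algorithm of \cite{KZ16}.

Sections~\ref{sec:prelim} and~\ref{sec:operators} contain the definitions. In Section~\ref{sec:stretch} we show how to stretch one block, and in Section~\ref{sec:main} we derive the theorem. Section~\ref{sec:colors} is not needed for this. It uses the same method to obtain a bound whose exponent is linear in $n$. Section~\ref{sec:conclusion} concludes.

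\section{Preliminaries}\label{sec:prelim}

We fix finite non-empty alphabets $\SI$ and $\SO$ of input and output letters; in \cite{HKT12} both are $\{0,1\}$. Positions in words are counted from $0$. For an input word $u$ and an output word $v$ of equal length, finite or infinite, $\binom uv$ is the corresponding word over $\SI\times\SO$. Whenever we \emph{choose} a finite word with some property, we take the least one in a fixed length-lexicographic order.

Throughout, $\A=(Q,q_0,\delta,c)$ is a \emph{deterministic parity automaton} (DPA) over $\SI\times\SO$, with initial state $q_0$, total transition function $\delta$, and coloring $c:Q\to\Nat$. We put $C:=c(Q)$, $n:=|Q|$, and $m:=|C|$. The language $L(\A)$ consists of the infinite words on whose run the largest color seen infinitely often is even. We write
\[ p\step uvk q \]
if the path of $\A$ from $p$ on $\binom uv$ ends in $q$ and $k$ is the largest color on it, both end states included. Suppose that a run is cut into pieces
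\[ q_0\step{u_0}{v_0}{k_0}q_1\step{u_1}{v_1}{k_1}q_2\step{u_2}{v_2}{k_2}\cdots \]
with all $u_i$ non-empty. Each position of the run lies in one or two pieces, so the run is accepting if and only if $\limsup_i k_i$ is even.

For decidability only, we use the following standard fact (see \cite{GTW02}). Given a parity game with $V$ vertices and $m$ colors, one can decide in time $V^{O(m)}$ whether a given player wins from a given vertex, and if so compute a positional winning strategy.

\section{Operators and Games with Delay}\label{sec:operators}

In this section we recall the notions of solution that the theorem compares.

\subsection{Operators}
An \emph{operator} is a map $\lambda:\SI^\omega\to\SO^\omega$. It \emph{solves} a language $L$ if $\binom{\alpha}{\lambda(\alpha)}\in L$ for all $\alpha\in\SI^\omega$. A finite input word $x$ \emph{fixes $\ell$ output letters} if the first $\ell$ letters of $\lambda(\alpha)$ are the same for all $\alpha$ that begin with $x$. Every extension of $x$ then fixes them too. The operator is \emph{continuous at $\alpha$} if for each $\ell$ some prefix of $\alpha$ fixes $\ell$ output letters, and \emph{continuous} if this holds at every $\alpha$. It is a \emph{$d$-delay operator} if, for each $j$, the letter of $\lambda(\alpha)$ at position $j$ depends only on the letters of $\alpha$ at positions $0,\dots,j+d$.

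\subsection{Games}
Let $f:\Nat\to\Nat\setminus\{0\}$. In round $j$ of the game $\Gamma_f(L)$, Player~I appends $f(j)$ letters to the input, and then Player~O appends one letter to the output. She wins if the resulting pair of infinite words is in $L$. We call $L$ \emph{solvable with finite delay} if she has a winning strategy for some $f$. We call it \emph{solvable with delay $d$} if she has one for the function with $f(0)=d+1$ and $f(j)=1$ for $j>0$.

A strategy for Player~O in $\Gamma_f(L)$ amounts to an operator whose letter at position $j$ depends only on the first $f(0)+\dots+f(j)$ input letters. This gives the following.

\begin{rem}\label{rem:games}
A language that is solvable with finite delay is solved by a continuous operator. A language is solvable with delay $d$ if and only if it is solved by a $d$-delay operator.
\end{rem}

It remains to get from a continuous operator to one of constant delay, which we do in the next two sections.

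\section{The Stretching Lemma}\label{sec:stretch}

In this section we replace an input block by a word that offers Player~O the same possibilities in $\A$ and forces a continuous operator to answer all earlier input.

\begin{defi}
The \emph{profile} of $u\in\SI^*$ is the set
\[ \pi(u):=\bigl\{(p,k,q)\in Q\times C\times Q \bigm| p\step uvk q\text{ for some }v\bigr\}. \]
A number $N\ge1$ is a \emph{pumping length} if every $u\in\SI^N$ can be written as $u=rst$, with $s$ non-empty, such that $\pi(rs^jt)=\pi(u)$ for all $j\ge1$.
\end{defi}

\begin{lem}\label{lem:pump}
Every $N\ge2^{mn^2}$ is a pumping length.
\end{lem}

\begin{proof}
Splitting and concatenating paths shows that
\begin{equation}\label{eq:compose}
\pi(uw)=\bigl\{(p,\max\{k,k'\},q')\bigm|(p,k,q)\in\pi(u),\ (q,k',q')\in\pi(w)\bigr\}.
\end{equation}
Thus words with equal profiles still have equal profiles when the same word is appended to both. A word $u$ of length $N$ has $N+1$ prefixes, and there are at most $N$ profiles. Hence $u=rst$ with $s$ non-empty and $\pi(rs)=\pi(r)$. By induction $\pi(rs^j)=\pi(r)$ for all $j$, and so $\pi(rs^jt)=\pi(rst)$.
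\end{proof}

\begin{lem}\label{lem:stretch}
Let $\lambda$ be a continuous operator and $N$ a pumping length. For all $x\in\SI^*$ and $u\in\SI^N$ there is a non-empty word $x'$ such that $\pi(x')=\pi(u)$ and $xx'$ fixes $|x|$ output letters.
\end{lem}

\begin{proof}
Write $u=rst$ as in the definition of a pumping length. Since $\lambda$ is continuous at $xrs^\omega$, there is a $j\ge1$ such that $xrs^j$ fixes $|x|$ output letters. Take $x':=rs^jt$.
\end{proof}

\section{From Continuous Operators to Constant Delay}\label{sec:main}

We now stretch all blocks of the input, one after the other.

\begin{prop}\label{prop:main}
Let $N$ be a pumping length. If a continuous operator $\lambda$ solves $L(\A)$, then so does a $(2N-1)$-delay operator.
\end{prop}

\begin{proof}
Cut a given input into blocks, $\alpha=u_0u_1\cdots$ with $|u_i|=N$. By Lemma~\ref{lem:stretch}, choose non-empty words $x_0,x_1,\dots$ in turn such that
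\[ \pi(x_i)=\pi(u_i)\qquad\text{and}\qquad x_0\cdots x_i\text{ fixes }|x_0\cdots x_{i-1}|\text{ output letters}. \]
Write $\lambda(x_0x_1\cdots)=y_0y_1\cdots$ with $|y_i|=|x_i|$. As $\lambda$ solves $L(\A)$, the run
\[ q_0\step{x_0}{y_0}{k_0}q_1\step{x_1}{y_1}{k_1}q_2\step{x_2}{y_2}{k_2}\cdots \]
is accepting. Since $(q_i,k_i,q_{i+1})\in\pi(x_i)=\pi(u_i)$, we can choose words $v_i$ with
\[ q_0\step{u_0}{v_0}{k_0}q_1\step{u_1}{v_1}{k_1}q_2\step{u_2}{v_2}{k_2}\cdots. \]
This run has the same colors $k_i$, so it is accepting too. Hence the operator $\lambda'(\alpha):=v_0v_1\cdots$ solves $L(\A)$.

The blocks $u_0,\dots,u_{i+1}$ determine $x_0,\dots,x_{i+1}$. These determine $y_0,\dots,y_i$, hence $(q_i,k_i,q_{i+1})$, and hence $v_i$. The block $v_i$ begins at position $iN$, and $u_{i+1}$ ends at position $iN+2N-1$. So $\lambda'$ is a $(2N-1)$-delay operator.
\end{proof}

\begin{thm}\label{thm:main}
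Let $\A$ be a DPA and $N$ a pumping length, for instance $N=2^{mn^2}$. The following are equivalent:
\begin{enumerate}
\item $L(\A)$ is solvable with finite delay.
\item $L(\A)$ is solved by a continuous operator.
\item $L(\A)$ is solved by a $(2N-1)$-delay operator.
\item $L(\A)$ is solvable with delay $2N-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:main} gives (2)$\Rightarrow$(3). Remark~\ref{rem:games} gives (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4), and (4)$\Rightarrow$(1) is trivial.
\end{proof}

Theorem~6.4 of \cite{HKT12} is the case $N=n'$. That paper gives $n'$ two meanings, and both are pumping lengths. The first is the number $2^{(mn)^{2n}}$, which is covered by Lemma~\ref{lem:pump} because $mn^2\le(mn)^{2n}$. The second depends on $\A$. Each pair $\binom uv$ induces the map that sends $p$ to the pair $(k,q)$ with $p\step uvk q$. Let $u\approx u'$ if $u$ and $u'$ induce the same set of maps as the output word varies. Then $n'$ is the largest number of states in a family of deterministic finite automata recognizing the $\approx$-classes. By the usual pumping lemma, a word of length $n'$ can be pumped within its class, and $u\approx u'$ clearly implies $\pi(u)=\pi(u')$.

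The algorithmic part of the result follows by storing the lookahead in the vertices of a parity game, a standard construction (see \cite{WZ20}).

\begin{cor}\label{cor:decide}
The conditions of Theorem~\ref{thm:main} can be decided in doubly exponential time. If they hold, a finite-state winning strategy with delay $d:=2^{mn^2+1}-1$ can be computed within the same time.
\end{cor}

\begin{proof}
Take as vertices the pairs $(q,w)$ with $q\in Q$, $w\in\SI^*$, and $|w|\le d+1$. Give $(q,w)$ the color $c(q)$, and start in $(q_0,\varepsilon)$. If $|w|\le d$, then Player~I appends a letter to $w$. Otherwise $w=aw'$ with $a\in\SI$, and Player~O picks $b\in\SO$ and moves to $(\delta(q,\binom ab),w')$. This is the game with delay $d$, and the colors of a play are those of the run of $\A$, each repeated finitely often. There are at most $n(d+2)|\SI|^{d+1}$ vertices and $m$ colors, so the game can be solved in doubly exponential time. A positional winning strategy is a finite-state strategy whose memory is the current vertex.
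\end{proof}

\begin{rem}\label{rem:periodic}
Continuity was used only in Lemma~\ref{lem:stretch}, at the words $xrs^\omega$. So in condition~(2) it suffices that the operator is continuous at all ultimately periodic words. One exception among these words is already too many. Over $\{0,1\}$, require the output $0^\omega$ on the input $0^\omega$, and the output $1^\omega$ on all other inputs. The unique solution is continuous everywhere except at $0^\omega$, and it does not have constant delay.
\end{rem}

\section{Lookahead for a Fixed Number of Colors}\label{sec:colors}

In this section we remove the factor $n^2$ from the exponent. It arises because a profile keeps track of all $n$ starting states separately. Instead, Player~O can select her next state by repeated halving, keeping track of only two groups of starting states at a time. The idea of tracking two sets is borrowed from the study of products of stochastic matrices \cite{Paz65}. We are not aware of an earlier bound for delay games with parity conditions whose exponent is linear in $n$.

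\begin{thm}\label{thm:linear}
If a continuous operator $\lambda$ solves $L(\A)$, then $L(\A)$ is solvable with delay $2n\cdot4^{m^2n}-1$.
\end{thm}

\begin{proof}
Let $N:=4^{m^2n}$. For $S\subseteq C\times C\times Q$ and $u\in\SI^*$ put
\[ S\cdot u:=\bigl\{(k,\max\{k',k''\},q')\bigm|(k,k',q)\in S,\ (q,k'',q')\in\pi(u)\bigr\}. \]
This operation distributes over unions, and $(S\cdot u)\cdot w=S\cdot uw$ by~\eqref{eq:compose}. There are exactly $N$ pairs $(S',S'')$ of such sets. So the proofs of Lemmas~\ref{lem:pump} and~\ref{lem:stretch}, with $(S'\cdot u,S''\cdot u)$ in place of $\pi(u)$, give the following.
\begin{itemize}
\item[($*$)] For all $S',S''$, all $x\in\SI^*$, and all $u\in\SI^N$ there is a non-empty word $x'$ such that $S'\cdot x'=S'\cdot u$, $S''\cdot x'=S''\cdot u$, and $xx'$ fixes $|x|$ output letters.
\end{itemize}

Write the input as $U_0U_1\cdots$, where each $U_i$ consists of $n$ blocks of length $N$. We build a stretched input $\xi=X_0X_1\cdots$ and states $q_1,q_2,\dots$. In the run of $\A$ on $\binom{\xi}{\lambda(\xi)}$, let $k_i$ be the largest color on the piece belonging to $X_i$, and let $p_{i+1}$ be the last state of that piece. Assertions about this run are meant for every $\xi$ that extends the prefix built so far. We ensure that for all $i$
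\[ \text{(a$_i$)}\quad(q_i,k_i,p_{i+1})\in\pi(U_i),\qquad\qquad\text{(b$_i$)}\quad(q_i,k_i,q_{i+1})\in\pi(U_i). \]
We start with $X_0:=U_0$, which gives (a$_0$).

Suppose that $X_0,\dots,X_i$ and $q_i$ are defined and (a$_i$) holds. For $D\subseteq Q$ let
\[ S_D:=\bigl\{(k,c(q),q)\bigm|q\in D,\ (q_i,k,q)\in\pi(U_i)\bigr\}. \]
We process $U_{i+1}$ block by block. Let $w$ be the part already processed and $x$ the word that replaced it. Put $z(x):=(k_i,k',p)$, where $k'$ and $p$ are the largest color and the last state of the piece of the run belonging to $x$. We maintain a non-empty set $D$ of candidates for $q_{i+1}$ with
\[ z(x)\in S_D\cdot w. \]
For $w=x=\varepsilon$ and $D=Q$ this is (a$_i$).

Let $u$ be the next block. By some fixed rule write $D=D'\cup D''$ with $|D'|=|D''|=\lceil|D|/2\rceil$. Choose $x'$ by applying ($*$) to the sets $S_{D'}\cdot w$ and $S_{D''}\cdot w$, the word $X_0\cdots X_ix$, and the block $u$. The prefix $X_0\cdots X_ixx'$ determines $z(x)$, which lies in at least one of the two sets. Replace $D$ by $D'$ if $z(x)$ lies in the first, and by $D''$ otherwise. For the new $D$ we have
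\[ z(xx')\in(S_D\cdot w)\cdot x'=(S_D\cdot w)\cdot u=S_D\cdot wu, \]
as required. After all $n$ blocks, $X_{i+1}$ is complete and $D$ has a single element, which we call $q_{i+1}$. We then have $(k_i,k_{i+1},p_{i+2})\in S_{\{q_{i+1}\}}\cdot U_{i+1}$. Since every path from $q_{i+1}$ contains the color $c(q_{i+1})$, this says exactly that (b$_i$) and (a$_{i+1}$) hold.

By (b$_i$), choose $V_i$ with $q_i\step{U_i}{V_i}{k_i}q_{i+1}$. The triple $(q_i,k_i,q_{i+1})$, and hence $V_i$, depends only on $U_0,\dots,U_{i+1}$. As in Proposition~\ref{prop:main}, the output $V_0V_1\cdots$ defines a $(2nN-1)$-delay operator that solves $L(\A)$.
\end{proof}

For each $n>1$, Klein and Zimmermann \cite[Theorem~3.2]{KZ16} give a DPA with $O(n)$ states and two colors, over alphabets with $n+1$ letters, whose language is solvable with constant delay but not with any delay below $2^n$. Thus, over arbitrary alphabets and for every fixed bound $m\ge2$ on the number of colors, the delay needed in the worst case is $2^{\Theta(n)}$.

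\section{Conclusion}\label{sec:conclusion}

We have obtained the theorem of Holtmann, Kaiser, and Thomas by running a continuous solution on a pumped copy of the input. Games enter only when the resulting statement is turned into an algorithm. The same method determines the order of the exponent of the necessary lookahead when the number of colors is fixed. We have not tried to optimize the dependence on $m$ in Theorem~\ref{thm:linear}, and we do not know whether a delay of $2^{O(n)}$ suffices when the number of colors is unrestricted.

\end{document}
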